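\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{Note on a Conjecture of Olson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, Olson extended the Erd\H{o}s--Ginzburg--Ziv Theorem to all finite groups, at the price of rearranging the selected terms. He conjectured that no rearrangement is needed: any $2n-1$ elements of a group of order $n$ should include $n$ whose product, taken in the given order, is the identity. We prove the corresponding statement for every higher multiple of $n$. For any group of order $n$ and any $k\geq 2$, any $(k+1)n-1$ elements include $kn$ whose product in the given order is the identity, and this is best possible. For $k=1$, we show that $3n-3$ elements always suffice when $n\geq2$. Both results use nothing beyond the pigeonhole principle. Adding a theorem of Gowers, we prove the conjecture itself for every group with no nontrivial representation of degree less than $10^6$, and thus for all but finitely many finite simple groups. The exact bound $2n-1$ for general groups remains open.
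\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following conjecture, which goes back to Olson \cite{Olson} and is recorded in Caro's survey \cite{Caro}.

\begin{conjecture}\label{conj}
Let $G$ be a group of order $n$ and let $g_1,\ldots,g_{2n-1}\in G$. Then there are indices $i_1<i_2<\ldots<i_n$ such that $g_{i_1}g_{i_2}\cdots g_{i_n}=1$.
\end{conjecture}

For abelian groups, this is the Erd\H{o}s--Ginzburg--Ziv Theorem \cite{EGZ}. Olson proved it for all groups when the indices are only required to be distinct. That version has since been much refined. Gao and Li \cite{GaoLi} conjectured that $\frac32n$ terms suffice for it when $G$ is non-cyclic; see \cite{GLQ}, \cite{ZhaoWang} and \cite{Qu} for recent work. Those arguments permute the terms, and they must, since the bound $\frac32n$ is false once the order is prescribed (see the remark at the end). For $p$-groups, Conjecture \ref{conj} follows by applying Dimitrov's group algebra bound \cite{Dimitrov} to $G\times C_n$. For general groups, the pigeonhole principle gives the bound $n(n-1)+1$, and we know of no earlier bound that is linear in $n$.

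We prove three things. First, for every $k\geq 2$, any $(k+1)n-1$ terms contain $kn$ whose product in the given order is $1$. This is the sharp analogue of Conjecture \ref{conj} for the length $kn$, and it holds in every group. Second, for the length $n$ itself, $3n-3$ terms always suffice. Third, Conjecture \ref{conj} holds as stated for all sufficiently quasirandom groups, including all but finitely many simple groups. We fall short of the full conjecture: for $k=1$ and general $G$, a gap remains between $2n-1$ and $3n-3$.

The method has parallels with Grynkiewicz's proof of Graham's conjecture \cite{Gryn}. There, a sequence is padded with zeros so that a whole range of lengths becomes a single length. The Cauchy--Davenport or DeVos--Goddyn--Mohar Theorem \cite{DGM} then shows that a small set of subsequence sums forces a dominant term $g$. Finally, the subsequences $R$ with sum $|R|g$ are analyzed by the pigeonhole principle. Those addition theorems are unavailable for ordered products, and we use a similar padding identity in the opposite direction. We regard the last term $z$ of the sequence as padding, so that one length controls two consecutive lengths of what remains. From this we extract a dominant \emph{block} of consecutive terms (Lemma \ref{lem-strip}), and we use it to produce subsequences $R$ with product $z^{|R|}$ of every length in a long interval (Lemma \ref{lem-extend}).

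Normalizing by a dominant term is also the basis of Gao's theorem \cite{Gao}, and an abelian alternative between many $k$-term sums and a $k$-term sum of the form $kz$ is due to Hamidoune \cite{Ham}. The counting in both lemmas is modelled on the majority vote algorithm of Boyer and Moore \cite{BM}. The precise statements are Theorems \ref{thm-main} and \ref{thm-quasi}, which follow the notation of Section 2.

\section{Notation and Preliminaries}

Throughout, $G$ is a finite group written multiplicatively, $\exp(G)$ is its exponent, and $[a,b]=\{j\in\Z\mid a\leq j\leq b\}$.

\subsection{Sequences}
In contrast with the usual convention in zero-sum theory, our sequences are \emph{ordered}. A sequence over $G$ is a tuple $S=(g_1,\ldots,g_\ell)$, possibly empty, of length $|S|=\ell$. Concatenation is written $ST$. If $S=UVY$, then $V$ is a \emph{block} of $S$, and it is a \emph{suffix} if $Y$ is empty. If $S=UV$, then $VU$ is a \emph{rotation} of $S$.

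\subsection{Subsequence Products}
For $j\in \Z$, let
$$\Pi_j(S)=\{g_{i_1}\cdots g_{i_j}\mid 1\leq i_1<\ldots<i_j\leq \ell\},$$
with $\Pi_0(S)=\{1\}$ and $\Pi_j(S)=\emptyset$ for $j\notin[0,\ell]$. Since $uv=1$ if and only if $vu=1$, the statement $1\in \Pi_j(S)$ is unaffected by rotating $S$.

Given $z\in G$, we set
$$Q_j(S)=\Pi_j(S)z^{-j}\quad\mbox{ and }\quad Q(S)=\bigcup_{j\in\Z}Q_j(S),$$
writing $Q^z(S)$ when $z$ needs to be displayed. Thus $|Q_j(S)|=|\Pi_j(S)|$ and $1\in Q(S)$, while $1\in Q_j(S)$ means $z^j\in\Pi_j(S)$. For $g\in G$, let $\varphi_g$ be the permutation of $G$ given by $\varphi_g(v)=gvz^{-1}$. For all $j\in \Z$, we have
\begin{align}
Q_j\big((g)S\big)&=Q_j(S)\cup\varphi_g\big(Q_{j-1}(S)\big),\label{prepend}\\
Q_j\big(S(z)\big)&=Q_j(S)\cup Q_{j-1}(S).\label{pad}
\end{align}
Equation \eqref{pad} is the padding identity mentioned in the introduction.

The \emph{excess} of $S$ is
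$$\ex(S)=\max\{|V|-2|Q^z(V)|\;:\; V\mbox{ is a block of }S,\; z\in G\},$$
and a pair $(V,z)$ attaining this maximum is \emph{extremal} for $S$. The empty block shows $\ex(S)\geq -2$, and clearly $\ex(V)\leq \ex(S)$ for every block $V$ of $S$.

\subsection{Periods}
For $x,y\in G$, the integers $j$ with $x^j=y^j$ form a subgroup of $\Z$ containing $|G|$. We denote its positive generator by $\per(x,y)$. Then $\per(x,y)$ divides $|G|$, and the elements $x^{-j}y^j$ with $j\in[0,\per(x,y)-1]$ are distinct.

\subsection{Preliminary Results}
The next two results are needed only for Theorem \ref{thm-quasi}. The first is due to Gowers \cite{Gowers} (see also \cite{NP}), and the second to It\^o \cite{Ito}.

\begin{theorem}\label{thm-gowers}
Suppose every nontrivial irreducible complex representation of $G$ has degree at least $m$. If $A,B,C\subseteq G$ and $|A||B||C|>|G|^3/m$, then $ABC=G$.
\end{theorem}

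\begin{proposition}\label{prop-ito}
If $G=AB$ with $A$ and $B$ abelian subgroups, then the commutator subgroup of $G$ is abelian.
\end{proposition}

\section{When the Order of the Terms is Prescribed}

Our first lemma takes the place of the DeVos--Goddyn--Mohar Theorem. It says that a small set of products of one length forces a block that has few products of all lengths together, up to powers of a single element.

\begin{lemma}\label{lem-strip}
Let $S$ be a sequence over $G$ of length $\ell$ and let $k\in[0,\ell]$. If $|\Pi_k(S)|\leq\min\{k,\ell-k\}$, then
$$\ex(S)\geq \ell-2|\Pi_k(S)|.$$
\end{lemma}

\begin{proof}
We use induction on $\ell$. Let $q=|\Pi_k(S)|\geq 1$, so that $\ell\geq 2$. Write $S=(g_1,\ldots,g_\ell)$ and take $z=g_\ell$. For $t\in[0,\ell-1]$, let $S_t=(g_{t+1},\ldots,g_{\ell-1})$. Define
$$Z_0=Q_k(S)\quad\mbox{ and }\quad Z_t=Z_{t-1}\cap\varphi_{g_t}^{-1}(Z_{t-1})\quad\mbox{ for }t\in[1,\ell-1].$$
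Let $s_t$ be the number of $i\in[1,t]$ with $Z_i\neq Z_{i-1}$, and let $u_t=t-s_t$. Then $|Z_t|\leq q-s_t$, and in particular
\begin{equation}\label{s-small}
s_t\leq q\leq\min\{k,\ell-k\}.
\end{equation}
We claim that, if $s_i\leq u_i$ for all $i<t$, then
\begin{equation}\label{contain}
Q_j(S_t)\subseteq Z_t\quad\mbox{ for all }j\in[k-1-u_t,\;k-s_t].
\end{equation}
For $t=0$, this is \eqref{pad}. Suppose it holds for $t-1$, with the nonempty interval $[a,b]$. By \eqref{prepend},
$$Q_j(S_t)\subseteq Z_{t-1}\;\mbox{ for }j\in[a,b],\qquad Q_j(S_t)\subseteq \varphi_{g_t}^{-1}(Z_{t-1})\;\mbox{ for }j\in[a-1,b-1].$$
If $Z_t=Z_{t-1}$, then $\varphi_{g_t}^{-1}(Z_{t-1})=Z_{t-1}$, as $\varphi_{g_t}$ is a permutation, and so $Q_j(S_t)\subseteq Z_t$ for $j\in[a-1,b]$. Otherwise, we have $Q_j(S_t)\subseteq Z_t$ for $j\in [a,b-1]$. This proves the claim.

Suppose that $s_t>u_t$ for some $t$. Take the least such $t$ and put $s=s_t=u_t+1$. Then $|S_t|=\ell-2s$, and \eqref{s-small} gives $k-s\in[0,\ell-2s]$. By \eqref{contain},
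$$|\Pi_{k-s}(S_t)|\leq q-s\leq\min\{k-s,\;(\ell-2s)-(k-s)\}.$$
The induction hypothesis now yields
$$\ex(S)\geq\ex(S_t)\geq(\ell-2s)-2(q-s)=\ell-2q.$$

Otherwise, \eqref{contain} holds for $t=\ell-1$. Its interval is then $[k-\ell+s_t,\,k-s_t]$, which contains $0$ by \eqref{s-small}. Hence $1\in Z_{\ell-1}$. By the definition of the sets $Z_t$, this means that
$$g_{i_1}\cdots g_{i_j}z^{-j}=\varphi_{g_{i_1}}\circ\cdots\circ\varphi_{g_{i_j}}(1)\in Z_0$$
whenever $j\geq 0$ and $1\leq i_1<\ldots<i_j\leq\ell-1$. Thus $Q(S_0)\subseteq Z_0$. Since $Q(S)=Q(S_0)$ by \eqref{pad}, we obtain $|Q(S)|\leq q$, and again $\ex(S)\geq\ell-2q$.
\end{proof}

The second lemma shows that an extremal block attains every element of $Q$ at every length in a long interval, and that this persists when terms are added on its left.

\begin{lemma}\label{lem-extend}
Let $(V,z)$ be extremal for $S$ and let $q=|Q(V)|$. Let $U$ be any sequence over $G$, let $U_i$ be its suffix of length $i$, and let $s$ be the number of $i\in[1,|U|]$ with $Q(U_iV)\neq Q(U_{i-1}V)$. Then $q+s\leq|Q(UV)|$. Moreover, if $s\leq \ex(S)+2$, then the interval
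$$I=[q+s-1,\;|UV|-q-s+1]$$
is nonempty, and $Q_j(UV)=Q(UV)$ for all $j\in I$. In particular, $z^j\in\Pi_j(UV)$ for all $j\in I$.
\end{lemma}

\begin{proof}
The sets $Q(U_iV)$ increase with $i$, which gives the first assertion. As $|V|=2q+\ex(S)$ and $|U|\geq s$, the right endpoint of $I$ exceeds the left one by at least $\ex(S)+2-s\geq0$. We prove the rest by induction on $|U|$.

Let $U$ be empty and $j\in[q-1,|V|-q+1]$. If $|\Pi_j(V)|\leq q-1$, then Lemma \ref{lem-strip} applies to $V$ and gives $\ex(V)\geq |V|-2q+2>\ex(S)$, which is impossible. Hence $|Q_j(V)|\geq q$, and so $Q_j(V)=Q(V)$.

Now let $U=(g)U'$ and $P=Q(U'V)$. By induction, $Q_j(U'V)=P$ for all $j$ in the nonempty interval $[a,b]$ belonging to $U'$. By \eqref{prepend}, we have $Q(UV)=P\cup\varphi_g(P)$, and
$$P\subseteq Q_j(UV)\;\mbox{ for }j\in[a,b],\qquad \varphi_g(P)\subseteq Q_j(UV)\;\mbox{ for }j\in[a+1,b+1].$$
If $Q(UV)=P$, then $\varphi_g(P)=P$ and $I=[a,b+1]$. If $Q(UV)\neq P$, then $I=[a+1,b]$. In both cases, $Q_j(UV)=Q(UV)$ for all $j\in I$.
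\end{proof}

We can now prove the result for general groups.

\begin{theorem}\label{thm-main}
Let $G$ be a group of order $n\geq 2$ and let $S$ be a sequence over $G$ with $|S|\geq 3n-3$. Then $1\in\Pi_j(S)$ for every multiple $j$ of $\exp(G)$ with $n-1\leq j\leq |S|-n+1$. In particular:
\begin{enumerate}
\item[(i)] if $k\geq 2$, then any $(k+1)n-1$ elements of $G$ include $kn$ whose product in the given order is $1$;
\item[(ii)] any $3n-3$ elements of $G$ include $n$ whose product in the given order is $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|Q^z(S)|\leq n$ for any $z$, we have
\begin{equation}\label{ex-large}
\ex(S)\geq|S|-2n\geq n-3.
\end{equation}
Let $(V,z)$ be extremal for $S$, and choose a rotation $UV$ of $S$ that has $V$ as a suffix. With $q$ and $s$ as in Lemma \ref{lem-extend}, we have $q+s\leq n$. Therefore $s\leq n-1\leq\ex(S)+2$, and the lemma gives
$$z^j\in\Pi_j(UV)\quad\mbox{ for all }j\in[n-1,\;|S|-n+1].$$
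If $\exp(G)$ divides such a $j$, then $1\in\Pi_j(UV)$, whence $1\in\Pi_j(S)$. For (i), take $j=kn$ and note that $(k+1)n-1\geq 3n-3$. For (ii), take $j=n$, which is allowed because $n\leq 2n-2$.
\end{proof}

To reach $2n-1$ for quasirandom groups, we apply the two lemmas to short pieces of $S$ rather than to all of it. The proof has four steps.

\begin{theorem}\label{thm-quasi}
Conjecture \ref{conj} holds for every finite group whose nontrivial irreducible complex representations all have degree at least $10^6$. In particular, it holds for all but finitely many finite simple groups.
\end{theorem}

\begin{proof}
By Jordan's theorem \cite[Theorem 14.12]{Isaacs}, a finite subgroup of $\mathrm{GL}_d(\mathbb C)$ has an abelian normal subgroup whose index is bounded in terms of $d$. Hence only finitely many non-abelian simple groups have a nontrivial representation of degree less than $10^6$. The abelian simple groups are covered by \cite{EGZ}. So it suffices to prove the first statement.

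We may assume that $G$ is nontrivial. Then $G$ is perfect and $n=|G|>10^{12}$. Let $r=\lfloor n/100\rfloor+1$, so that $51r\leq n$. By Theorem \ref{thm-gowers},
\begin{equation}\label{three}
ABC=G\quad\mbox{ whenever }\quad |A|,\,|B|,\,|C|\geq r.
\end{equation}
Suppose, for a contradiction, that $|S|=2n-1$ and $1\notin\Pi_n(S)$.

Say that a sequence $X$ \emph{carries $x$ up to $M$} if $x^j\in\Pi_j(X)$ for all $j\in[2r,M]$. Call $X$ \emph{aligned} if it carries some element up to $|X|-4r$. This is automatic when $|X|<6r$. Call $X$ \emph{rich} if there is a nonempty interval $[a,b]$ with $a\leq 2r$ and $b\geq|X|-4r$ such that $|\Pi_j(X)|\geq r$ for all $j\in[a,b]$.

\subsection*{Step 1}
We show that every nonempty sequence $X$ has a nonempty aligned suffix that is either rich or equal to $X$.

If $|X|<3r$, take $X$ itself. Otherwise, let $X_0$ be the suffix of length $3r$ and let $k=\lfloor 3r/2\rfloor$. If $|\Pi_k(X_0)|\geq r$, then $X_0$ is rich and aligned. If not, then Lemma \ref{lem-strip} gives $\ex(X_0)>r$. Let $(V,z)$ be extremal for $X_0$. Then
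$$q:=|Q(V)|=\tfrac12\big(|V|-\ex(X_0)\big)<r.$$
Write $X=U'VY$, where $|Y|\leq 3r$. Let $U$ be the shortest suffix of $U'$ with $|Q(UV)|\geq r$, or let $U=U'$ if there is no such suffix. Define $s$ as in Lemma \ref{lem-extend}. By the choice of $U$, we have $q+s\leq r$, and so $s\leq\ex(X_0)+2$.

Lemma \ref{lem-extend} therefore provides a nonempty interval $[a,b]$, with $a\leq r$ and $b\geq|UV|-r\geq|UVY|-4r$, on which $Q_j(UV)=Q(UV)$. Hence the suffix $UVY$ is aligned. It is rich if $|Q(UV)|\geq r$, and otherwise it equals $X$.

\subsection*{Step 2}
Apply Step 1 up to three times, starting from the right end of $S$. Either $S=V_0V_1V_2V_3$ with $V_1,V_2,V_3$ rich, or $S=V_1V_2V_3$ with $V_1,V_2,V_3$ aligned and possibly empty.

Consider the first case, and let $[a_i,b_i]$ be the interval witnessing that $V_i$ is rich. Then
$$a_1+a_2+a_3\leq 6r\leq n\leq 2n-1-12r\leq|V_0|+b_1+b_2+b_3.$$
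So we can choose $j_0\in[0,|V_0|]$ and $j_i\in[a_i,b_i]$, for $i\in[1,3]$, with total sum $n$. By \eqref{three},
$$\Pi_n(S)\supseteq\Pi_{j_0}(V_0)\,\Pi_{j_1}(V_1)\,\Pi_{j_2}(V_2)\,\Pi_{j_3}(V_3)=G,$$
a contradiction. Thus $S=V_1V_2V_3$, where $V_i$ carries some $x_i$ up to $m_i:=|V_i|-4r$, and
$$m_1+m_2+m_3=2n-1-12r.$$

\subsection*{Step 3}
We show that some rotation of $S$ has two disjoint blocks, the first carrying some $x$ up to $M$ and the second carrying some $y$ up to $M'$, with
\begin{equation}\label{two}
M+M'\geq 2n-1-17r.
\end{equation}
If $m_i<5r$ for some $i$, then the other two blocks will do. So assume $m_i\geq 5r$ for all $i$.

Suppose that $\per(x_1,x_2)$, $\per(x_2,x_3)$ and $\per(x_3,x_1)$ are all at least $r$. As $9r\leq n\leq 2n-1-15r$, we can choose $j_i\in[3r,m_i-r]$ with $j_1+j_2+j_3=n$. When $\alpha,\beta,\gamma$ run over $[0,r-1]$, each of
$$x_1^{j_1-\alpha}x_2^{\alpha},\qquad x_2^{j_2-\beta}x_3^{\beta},\qquad x_3^{j_3-\gamma}x_1^{\gamma}$$
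takes $r$ distinct values. By \eqref{three}, their product equals $1$ for some $\alpha,\beta,\gamma$. Conjugating by $x_1^\gamma$ gives
$$x_1^{j_1-\alpha+\gamma}\,x_2^{j_2+\alpha-\beta}\,x_3^{j_3+\beta-\gamma}=1.$$
The three exponents have sum $n$, and the $i$-th lies in $[2r,m_i]$. Hence $1\in\Pi_n(S)$, a contradiction.

Therefore, after rotating $S$ and renumbering, we may assume $e:=\per(x_1,x_2)<r$. We claim that $V_1V_2$ carries $x_2$ up to $m_1+m_2-r$. For $j\in[2r,m_2]$, we use $V_2$ alone. For $m_2<j\leq m_1+m_2-r$, the interval
$$\big[\max\{2r,\,j-m_2\},\;\min\{m_1,\,j-2r\}\big]$$
contains at least $r$ integers, and so it contains a multiple $i$ of $e$. Then $x_2^j=x_1^ix_2^{j-i}\in\Pi_j(V_1V_2)$, as claimed. The blocks $V_1V_2$ and $V_3$ now satisfy \eqref{two}.

\subsection*{Step 4}
Since $x^n=y^n=1$ and $1\notin\Pi_n(S)$, we have $M,M'\leq n-1$. By \eqref{two}, it follows that
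$$M,\,M'\geq n-17r\geq\tfrac23n.$$
Let $e=\per(x,y)$, which divides $n$. If $e=n$, then the elements $x^{-j}y^j$ exhaust $G$, so that $G=\langle x\rangle\langle y\rangle$. Proposition \ref{prop-ito} rules this out, because $G$ is perfect and nontrivial. Thus $e=\frac n2$ or $e\leq\frac n3$, and in both cases $e$ has a multiple $j$ with $\frac n3\leq j\leq\frac23n$. Then $j\in[2r,M]$ and $n-j\in[2r,M']$, while $x^jy^{n-j}=y^n=1$. This gives $1\in\Pi_n(S)$, the final contradiction.
\end{proof}

\subsection*{Remark}
Theorem \ref{thm-main}(i) is sharp for many non-abelian groups as well as for cyclic ones. Let $G=\langle x\rangle\rtimes\langle y\rangle$ have order $n$, with $x$ and $y$ of coprime orders. Examples are $S_3$ and, with $y=1$, every cyclic group. Then $\per(x,y)=n$. Take $kn-1$ copies of $x$ followed by $n-1$ copies of $y$. A subsequence of length $kn$ uses $j$ copies of $y$ for some $j\in[1,n-1]$, and its product is $x^{-j}y^j\neq1$. So $(k+1)n-2$ terms do not suffice for any $k\geq1$. In particular, when the order is prescribed, the bound $2n-1$ cannot be lowered by assuming that $G$ is non-cyclic.

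Our lemmas also restrict any counterexample $S$ to Conjecture \ref{conj}. The hypothesis $|S|\geq 3n-3$ entered the proof of Theorem \ref{thm-main} only through the inequality $\ex(S)\geq n-3$ in \eqref{ex-large}. On the other hand, if $|S|=2n-1$ and $1\notin\Pi_n(S)$, then $|\Pi_n(S)|\leq n-1$, and Lemma \ref{lem-strip} gives $\ex(S)\geq 1$. A counterexample must therefore satisfy $1\leq\ex(S)\leq n-4$. We have not been able to exclude this range in general.

\begin{thebibliography}{99}

\bibitem{BM} R. S. Boyer and J S. Moore, MJRTY---a fast majority vote algorithm, in \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, Kluwer, 1991, 105--117.

\bibitem{Caro} Y. Caro, Zero-sum problems---a survey, \emph{Discrete Math.} 152 (1996), 93--113.

\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, A generalization of Kneser's addition theorem, \emph{Adv. Math.} 220 (2009), 1531--1548.

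\bibitem{Dimitrov} V. Dimitrov, On the strong Davenport constant of nonabelian finite $p$-groups, \emph{Math. Balkanica} 18 (2004), 131--140.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{Gao} W. Gao, A combinatorial problem on finite abelian groups, \emph{J. Number Theory} 58 (1996), 100--103.

\bibitem{GaoLi} W. Gao and Y. Li, The Erd\H{o}s--Ginzburg--Ziv theorem for finite solvable groups, \emph{J. Pure Appl. Algebra} 214 (2010), 898--909.

\bibitem{GLQ} W. Gao, Y. Li and Y. Qu, On the invariant $\mathsf E(G)$ for groups of odd order, arXiv:2107.06198.

\bibitem{Gowers} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{Gryn} D. J. Grynkiewicz, Note on a conjecture of Graham, \emph{European J. Combin.} 32 (2011), 1336--1344.

\bibitem{Ham} Y. O. Hamidoune, Subsequence sums, \emph{Combin. Probab. Comput.} 12 (2003), 413--425.

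\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Ito} N. It\^o, \"Uber das Produkt von zwei abelschen Gruppen, \emph{Math. Z.} 62 (1955), 400--401.

\bibitem{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} 13 (2011), 1063--1077.

\bibitem{Olson} J. E. Olson, On a combinatorial problem of Erd\H{o}s, Ginzburg, and Ziv, \emph{J. Number Theory} 8 (1976), 52--57.

\bibitem{Qu} Y. Qu, The Erd\H{o}s--Ginzburg--Ziv theorem for finite groups, arXiv:2610.26122.

\bibitem{ZhaoWang} Y. Zhao and G. Wang, The Erd\H{o}s--Ginzburg--Ziv theorem constant of finite groups, arXiv:2603.21052.

\end{thebibliography}

\end{document}
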